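\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[The regularity threshold in high dimensions]{High-degree generalizations of the Schr\"odinger maximal operator: the regularity threshold in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An, Chu and Pierce asked how much Sobolev regularity ensures pointwise convergence for the dispersive equation with symbol $\xi_1^k+\cdots+\xi_n^k$. Their necessary condition stays below $\frac14+\frac1{4(k-1)}$ in all dimensions. We prove that for every even $k$ the threshold lies between $\frac12-\frac{k-1}{2(n+2k-3)}$ and $\frac12-\frac1{2(n+1)}$, so that its distance from $1/2$ has exact order $1/n$. We also prove that the threshold tends to $1/2$ as $n\to\infty$ for all real polynomial symbols with nonsingular leading form, uniformly in the symbol and in its degree. This answers, in the limit of high dimension, a question of Chu and Pierce on generic symbols. The counterexamples involve no cancellation in exponential sums. They come from lattices on which the symbol has a rational nonlinear part and an equidistributing linear part.
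\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a real polynomial on $\R^n$ of degree $k\geq2$. The equation $\partial_tu=iP(D)u$ with initial data $f$ is solved by
\[
T_t^{(P)}f(x)=\frac1{(2\pi)^n}\int_{\R^n}\hat f(\xi)e^{i(\xi\cdot x+P(\xi)t)}d\xi .
\]
Carleson's problem \cite{Car80} for the symbol $P$ is to find the values of $s$ for which
\begin{equation}\label{conv}
\lim_{t\to0}T_t^{(P)}f(x)=f(x)\quad\text{for a.e. $x$, for all $f\in H^s(\R^n)$.}
\end{equation}
Write $s^*(P)$ for the infimum of those $s\geq0$ for which
\begin{equation}\label{max}
\|\sup_{0<t<1}|T_t^{(P)}f|\,\|_{L^1(B_n(0,1))}\ll_s\|f\|_{H^s(\R^n)} .
\end{equation}
Then \eqref{conv} holds for $s>s^*(P)$ and fails for $s<s^*(P)$; see \cite[Appendix A]{Pie20}. One always has $s^*(P)\leq1/2$ \cite{BD91,RVV06}.

For $P=|\xi|^2$, Bourgain \cite{Bou16} and Du and Zhang \cite{DZ19} showed that $s^*(P)=\frac{n}{2(n+1)}$. The model symbol of higher degree is
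\[
P_k(\xi)=\xi_1^k+\cdots+\xi_n^k,\qquad s_k^*(n):=s^*(P_k).
\]
An, Chu and Pierce \cite{ACP} proved that
\begin{equation}\label{ACP}
s_k^*(n)\geq\frac14+\frac{n-1}{4((k-1)n+1)},
\end{equation}
and asked for the true value. As $n\to\infty$, the right-hand side tends to $\frac14+\frac1{4(k-1)}$, which is at most $3/8$ for $k\geq3$ and is close to $1/4$ for large $k$. This leaves open whether high-degree equations behave like the Schr\"odinger equation in high dimensions, or whether their stronger dispersion keeps the threshold away from $1/2$. Our first result decides this.

\begin{thm}\label{thm1}
For all $n\geq2$ and $k\geq2$,
\begin{equation}\label{lower}
s_k^*(n)\geq\frac14+\frac{n-1}{4(n+2k-3)}=\frac12-\frac{k-1}{2(n+2k-3)} .
\end{equation}
If $k$ is even, then also
\begin{equation}\label{upper}
s_k^*(n)\leq\frac12-\frac1{2(n+1)} .
\end{equation}
In particular, for each even $k$ we have $1/n\ll \frac12-s_k^*(n)\ll_k1/n$.
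\end{thm}

The denominators in \eqref{ACP} and \eqref{lower} differ by $4(k-2)(n-2)$. Thus \eqref{ACP} is not optimal whenever $n\geq3$ and $k\geq3$.

In \cite[Remark 1.3]{ACP} it is suggested that the excess of $s_k^*(n)$ over $1/4$ may decrease as $k$ grows. The next theorem improves \eqref{lower} for large $k$, and shows that in high dimensions any such decrease is small.

\begin{thm}\label{thm2}
There is an absolute constant $C$ such that for all $n\geq2$ and $k\geq2$,
\[
s_k^*(n)\geq\frac12-C\,\frac{\min\{k,n\}^{1/2}}{n}.
\]
\end{thm}

Chu and Pierce \cite{CP} asked what happens when the leading form of $P$ is generic. Their counterexamples need some diagonal structure, and give only $s^*(P)\geq1/4$ in the generic case. For a form $\Phi$ in $n$ variables, let $h(\Phi)$ denote the codimension in $\C^n$ of the set $\{\xi\in\C^n:\nabla\Phi(\xi)=0\}$. Thus $h(\Phi)=n$ exactly when $\Phi$ is nonsingular, as a generic form is.

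\begin{thm}\label{thm3}
Let $P$ be a real polynomial of degree $k\geq2$ with leading form $\Phi$, and let $h=h(\Phi)$. Then
\begin{equation}\label{gen1}
s^*(P)\geq\frac12-\frac k2\,h^{-1/(k-1)} .
\end{equation}
Moreover, for every integer $K\geq2$, and whatever the degree $k$,
\begin{equation}\label{gen2}
s^*(P)\geq\frac12-\frac1K\qquad\text{if } h\geq K^{3K}.
\end{equation}
\end{thm}

Consequently, for every $s<1/2$ there is an $n_0(s)$ such that in all dimensions $n\geq n_0(s)$, the convergence property \eqref{conv} fails for \emph{every} real polynomial of degree at least $2$ with nonsingular leading form. No rationality is assumed, and the form may be positive definite and convex. By \eqref{upper}, the limit $1/2$ need not be attained in any dimension.

Some questions remain open here. We determine the order of $\frac12-s_k^*(n)$ for even $k$, but not its exact value. We prove no new upper bound for odd $k$. We do not know whether the dependence on $k$ in Theorem \ref{thm2}, or the rates in Theorem \ref{thm3}, are sharp. Finally, Theorem \ref{thm3} gives nothing for $|\xi|^{k}$ with $k\geq4$ even, since this form has $h=1$.

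\subsection{Method of proof}
We look for a lattice of frequencies $\xi(m)$, with $m\in\{1,\dots,M\}^d$, on which the symbol takes the form
\begin{equation}\label{shape}
\Phi(\xi(m))=\text{constant}+\lambda\sum_{j=1}^d\frac{n_jm_j}{p_j}+\frac{N(m)}{D}.
\end{equation}
Here $N$ is an integer polynomial, $D\ll M^{O_k(1)}$, and $p_1,\dots,p_d$ are \emph{distinct} primes of size about $M$. At times in $2\pi D\Z$ the nonlinear part is invisible, and the solution is a translate of the initial data. By the Chinese remainder theorem these translates sweep out all of space. Hence every point sees all $M^d$ frequencies in phase at some time. This takes a time $M^{d+O_k(1)}$, so the loss relative to the exponent $1/2$ is $O_k(1/d)$. By comparison, the complete exponential sums in \cite{ACP} exhibit square-root cancellation in each coordinate.

For a quadratic symbol, the linear term in \eqref{shape} can be adjusted at will by a Galilean transformation. In higher degree there is no such symmetry, and we supply two replacements. For $P_k$ we use the identity
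\[
\big(p^{-2/k}(1+pm)\big)^k=p^{-2}+\frac{km}{p}+(\text{an integer}),
\]
with a different prime, and so a different irrational dilation, in each coordinate. For a general form we show that, on affine subspaces of suitable dimension, the linear and nonlinear coefficients can be varied independently. To obtain uniformity in $k$ we work in small frequency boxes, where only a short Taylor expansion matters. For Theorem \ref{thm2} we chain together such boxes at many scales.

For \eqref{upper}, the difficulty is that the curvature of $P_k$ vanishes on the coordinate hyperplanes. We run a broad--narrow iteration on boxes adapted to this degeneracy. At scales where some coordinate is still flat, the surface is a cylinder, and it decouples with exactly the exponent needed in the narrow case.

\subsection{Related literature}
The bound \eqref{ACP} was extended by Eceizabarrena and Ponce-Vanegas \cite{EPV} to leading forms $\xi_1^k+Q(\xi_2,\dots,\xi_n)$. Chu and Pierce \cite{CP} treated rational forms of intertwining rank less than $n$. The bounds in both papers are below $\frac14+\frac1{4(k-1)}$. For indefinite quadratic forms the threshold is $1/2$ \cite{RVV06}, and Chu \cite{Chu} has recently constructed counterexamples for higher-degree generalizations of that non-elliptic case. For $|\xi|^2$, convergence at the endpoint is the subject of the preprints \cite{OAI}.

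Our examples for $P_k$ share their overall shape with that of Bourgain \cite{Bou16}: a wave packet in one variable, multiplied by a lattice in the others. The use of an equidistributing drift in place of Gauss sums is due, for $|\xi|^2$, to Luc\`a and Rogers \cite{LR}. Lemma \ref{dominance} is a variant, for jets, of a theorem of Starr \cite{Sta} on linear sections of smooth hypersurfaces; we include a proof.

The proof of \eqref{upper} follows the strategy of Du and Zhang \cite{DZ19}, which rests on the broad--narrow method of Bourgain and Guth \cite{BG}. Cho and Ko \cite{CK} extended \cite{DZ19} to symbols with positive definite Hessian. Li, Zhao and Zhao \cite{LZZ} treated $P_k$ for even $k$ in the plane. The weights in our iteration play the role of refined decoupling \cite{GIOW} in its weighted form \cite{CIW}.

\subsection{Outline of the paper}
Section \ref{sec_red} reduces the lower bounds to the construction of coherent sets of frequencies. Such sets are built for $P_k$ in Section \ref{sec_diag} and for general forms in Section \ref{sec_gen}. Section \ref{sec_upper} proves a weighted $L^2$ inequality for even $k$. Section \ref{sec_final} chooses the parameters and deduces the three theorems.

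\subsection{Notation}
We write $A\ll B$ if $|A|\leq CB$, and $A\asymp B$ if $A\ll B\ll A$. Implicit constants may depend on $n$, the symbol and fixed exponents, but never on $R$ or $M$. The distance from a real number $y$ to $2\pi\Z$ is $\|y\|$, and $[M]=\{1,\dots,M\}$. We fix
\[
\kappa=\frac1{8n},\qquad B=30n^2 .
\]

\section{Reduction of the maximal function to coherent sets}\label{sec_red}

Let $\Phi$ be a real polynomial on $\R^d$. We say that a finite set $\Lambda\subset\R^d$ is \emph{$\delta$-coherent at $(x,t)$} if there is a real number $\vartheta$ such that
\[
\|x\cdot\xi+t\Phi(\xi)-\vartheta\|\leq\delta\qquad\text{for all }\xi\in\Lambda .
\]
A family of sets $\Lambda$, indexed by $R$, is \emph{admissible} if its members lie in a fixed ball and the points of each member are $\gg1/R$ apart.

\begin{prop}\label{reduction}
Let $P$ have leading form $\Phi$. Suppose that, for a sequence $R\to\infty$, there are admissible sets $\Lambda\subset\R^n$ with $|\Lambda|\gg R^\sigma$ and the following property. For every $x\in[-2R,-R]^n$ there is a time $0<t\ll R$ such that $\Lambda$ is $\frac12$-coherent at $(x,t)$. Then $s^*(P)\geq\sigma/2$.
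\end{prop}

\begin{proof}
Let $\Omega=\Lambda+B_n(0,c/R)$ and $N=CR$, with $c$ small and $C$ large. Let $\hat f$ be the indicator function of $N\Omega$. For $s\geq0$ we have $|N\Omega|\asymp|\Lambda|$ and $\|f\|_{H^s}\ll R^s|\Lambda|^{1/2}$. For $(x,t)$ as in the statement, $x/N$ lies in $B_n(0,1)$, the time $t/N^k$ lies in $(0,1)$, and
\[
T^{(P)}_{t/N^k}f(x/N)=\frac{N^n}{(2\pi)^n}\int_\Omega e^{i(x\cdot\xi+t\Phi(\xi)+O(t/N))}d\xi .
\]
The error $O(t/N)$ is real, and is at most $1/4$ if $C$ is large. If $c$ is small, then $x\cdot\xi+t\Phi(\xi)$ changes by at most $1/4$ as $\xi$ moves from a point of $\Lambda$ within its ball. So the phase is within $1$ of a constant modulo $2\pi$ throughout $\Omega$, and the right-hand side has modulus $\gg|\Lambda|$. The points $x/N$ fill a set of measure $\gg1$. Hence \eqref{max} implies $|\Lambda|^{1/2}\ll R^s$.
\end{proof}

The times will be chosen by the following lemma. For large $M$, the prime number theorem provides at least $n$ primes in $[BM,2BM]$.

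\begin{lemma}\label{crt}
Let $d\leq n$, let $p_1,\dots,p_d\in[BM,2BM]$ be distinct primes, and let $n_1,\dots,n_d$ be integers with $p_j\nmid n_j$. For any $y\in\R^d$, every set of $p_1\cdots p_d$ consecutive integers contains an integer $a$ such that
\[
\Big\|\sum_{j=1}^dm_j\Big(y_j+\frac{2\pi n_ja}{p_j}\Big)\Big\|\leq\kappa\qquad\text{for all }m\in[M]^d .
\]
\end{lemma}

\begin{proof}
For each $j$, some residue class of $a$ modulo $p_j$ gives $\|y_j+2\pi n_ja/p_j\|\leq\pi/p_j$. The Chinese remainder theorem satisfies these conditions simultaneously, and $dM\cdot\pi/(BM)\leq\kappa$.
\end{proof}

\section{Coherent sets for the diagonal symbol}\label{sec_diag}

In this section $R$ is large, $1\leq d\leq n$, and coherence in $\R^d$ refers to $\xi_1^k+\cdots+\xi_d^k$. We will divide the $n$ coordinates into blocks. Each block receives an interval of times from the preceding block, and shrinks it until its own frequencies are coherent. The first block is a single wave packet.

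\begin{lemma}\label{knapp}
There are admissible sets $\Lambda\subset\R$ with $|\Lambda|\gg R^{1/2}$ and the following property. For each $x\in[-2R,-R]$ there is an interval $I\subset(0,3R]$ of length $R^{1/2}$ such that $\Lambda$ is $\kappa$-coherent at $(x,t)$ for all $t\in I$.
\end{lemma}

\begin{proof}
Take $\Lambda=\{1+m/R:m\in\Z,\ 0\leq m\leq cR^{1/2}\}$ and $I=[-x/k,-x/k+R^{1/2}]$. At $\xi=1+\eta$ the phase equals $x+t+(x+kt)\eta+O(t\eta^2)$. The last two terms are $O(c)$.
\end{proof}

\subsection{The lattice}
Let $M$ be a large integer, let $0<\rho\leq1$, and choose distinct primes $p_1,\dots,p_d\in[BM,2BM]$. For $m\in[M]^d$ define $\xi(m)\in\R^d$ by
\begin{equation}\label{lattice}
\xi_j(m)=\Big(\frac M{p_j}\Big)^{2/k}\Big(1+\frac{\rho\,p_jm_j}{M^2}\Big).
\end{equation}
These points lie in a fixed ball and are $\gg\rho/M$ apart. By the binomial theorem,
\begin{equation}\label{expand}
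\sum_{j=1}^d\xi_j(m)^k=\sum_{j=1}^d\frac{M^2}{p_j^2}+k\rho\sum_{j=1}^d\frac{m_j}{p_j}+\sum_{i=2}^k\binom ki\frac{\rho^iN_i(m)}{M^{2i-2}},
\end{equation}
where
\[
N_i(m)=\sum_{j=1}^dp_j^{i-2}m_j^i\in\Z,\qquad 0<N_i(m)\ll M^{2i-2}.
\]
Also $x\cdot\xi(m)$ is a constant plus $\sum_jm_jy_j$, for some $y\in\R^d$ independent of $m$.

\begin{lemma}\label{exact}
Let $0<\beta\leq1/2$. There are admissible sets $\Lambda\subset\R^d$ with
\[
|\Lambda|\gg R^{\beta d/(d+2k-2)}
\]
and the following property. For each $x\in\R^d$, every interval of length $R^\beta$ contains a time $t$ such that $\Lambda$ is $\kappa$-coherent at $(x,t)$.
\end{lemma}

\begin{proof}
Take $\rho=1$, $M=\lfloor cR^{\beta/(d+2k-2)}\rfloor$ and $\Lambda=\{\xi(m):m\in[M]^d\}$. Consider the times $t=2\pi M^{2k-2}a$ with $a\in\Z$. The product of $t$ with the last sum in \eqref{expand} lies in $2\pi\Z$. Up to a constant, the phase is therefore congruent to
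\[
\sum_{j=1}^dm_j\Big(y_j+\frac{2\pi kM^{2k-2}a}{p_j}\Big).
\]
Since $p_j>\max\{k,M\}$, the prime $p_j$ does not divide $kM^{2k-2}$. We have $M^{2k-2}p_1\cdots p_d\ll M^{d+2k-2}$. So if $c$ is small, an interval of length $R^\beta$ accommodates $p_1\cdots p_d$ consecutive values of $a$, and Lemma \ref{crt} applies.
\end{proof}

\subsection{A truncated lattice}
The next block has an exponent that does not involve $k$. It also stays coherent for an interval of times, so further blocks can follow it.

\begin{lemma}\label{truncated}
Let $K\geq2$ be an integer, put $\beta'=1/(K+1)$, and let $\beta'<\beta\leq1/2$. There are admissible sets $\Lambda\subset\R^d$ with
\[
|\Lambda|\gg R^{(\beta-\beta')(1-K(K-1)/d)}
\]
and the following property. For each $x\in\R^d$, every interval $I\subset(0,3R]$ of length $R^\beta$ contains an interval $I'$ of length $R^{\beta'}$ such that $\Lambda$ is $3\kappa$-coherent at $(x,t)$ for all $t\in I'$.
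\end{lemma}

\begin{proof}
Take $\rho=c_1R^{-\beta'}$ and $M=\lfloor c_2R^{(\beta-\beta')/d}\rfloor$. Then $\rho/M\gg R^{-\beta}$, so the points \eqref{lattice} form an admissible family.

The terms with $i>K$ in \eqref{expand} are $O(\rho^{K+1})=O(c_1^{K+1}/R)$. We fix $c_1\leq1/k$ so small that they contribute at most $\kappa$ to the phase when $0<t\leq3R$. The vector $(N_i(m))_{2\leq i\leq\min\{K,k\}}$ takes
\[
\ll\prod_{i=2}^KM^{2i-2}=M^{K(K-1)}
\]
values. So it is constant on a nonempty set of $\gg M^{d-K(K-1)}$ points $m$. Let $\Lambda$ be the corresponding set of frequencies.

Write $t=2\pi a/(k\rho)+t'$, with $a\in\Z$ and $0\leq t'\leq R^{\beta'}$. Up to a function of $(x,t)$ alone and an error of at most $\kappa$, the phase on $\Lambda$ is
\[
\sum_{j=1}^dm_j\Big(y_j+\frac{2\pi a}{p_j}\Big)+k\rho t'\sum_{j=1}^d\frac{m_j}{p_j}.
\]
The last term is at most $d/B\leq\kappa$, because $k\rho t'\leq1$. Next, $p_1\cdots p_d/\rho\ll c_1^{-1}c_2^dR^\beta$. If $c_2$ is small, there are thus $p_1\cdots p_d$ consecutive values of $a$ for which all the corresponding times lie in $I$. Lemma \ref{crt} selects one of them.
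\end{proof}

\section{Coherent sets for general forms}\label{sec_gen}

Let $\Phi$ be a real form of degree $k\geq2$ in $n$ variables, and write $h=h(\Phi)$.

\subsection{Varying the coefficients on an affine subspace}
For $\theta\in\R^n$ and $b=(b_1,\dots,b_r)\in(\R^n)^r$, expand
\begin{equation}\label{taylor}
\Phi(\theta+m_1b_1+\cdots+m_rb_r)=\Phi(\theta)+\sum_{1\leq|\alpha|\leq k}c_\alpha(\theta,b)m^\alpha .
\end{equation}

\begin{lemma}\label{dominance}
Let $2\leq K\leq k$ and $r\geq1$, and suppose that $h\geq\binom{r+K-1}{K-1}$. Then there are real $\theta$ and $b^0$, with $b_1^0,\dots,b_r^0$ linearly independent, such that the map $b\mapsto(c_\alpha(\theta,b))_{1\leq|\alpha|\leq K}$ is a submersion at $b^0$.
\end{lemma}

\begin{proof}
Let $V$ be the space of complex polynomials in $m_1,\dots,m_r$ of degree at most $K-1$. Its dimension is $D=\binom{r+K-1}{K-1}$. Write $[g]\in V$ for the truncation of a polynomial $g$ to degree $K-1$. For $L=(\theta,b)\in\C^{(r+1)n}$ put
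\[
g_j(L)=[(\partial_j\Phi)(\theta+m_1b_1+\cdots+m_rb_r)],\qquad1\leq j\leq n .
\]
We claim that $g_1(L),\dots,g_n(L)$ span $V$ for some $L$.

For a nonzero linear functional $\varphi$ on $V$, let $Z_\varphi$ be the set of $L$ such that $\varphi(g_j(L))=0$ for all $j$. These equations are homogeneous of degree $k-1$ in $L$, so each irreducible component of $Z_\varphi$ contains the origin.

Since $K\leq k$, the coefficient of each $m^\alpha$ with $|\alpha|\leq K-1$ in $(1+\ell\cdot m)^{k-1}$ is a nonzero multiple of $\ell^\alpha$. We can therefore choose $\ell\in\C^r$ with $\varphi([(1+\ell\cdot m)^{k-1}])\neq0$. On the $n$-dimensional subspace $E=\{(y,\ell_1y,\dots,\ell_ry):y\in\C^n\}$ we have
\[
g_j(L)=(\partial_j\Phi)(y)\,[(1+\ell\cdot m)^{k-1}].
\]
Hence $Z_\varphi\cap E$ is isomorphic to $\{\nabla\Phi=0\}$, and has codimension $h$ in $E$. By the affine dimension theorem, every component of $Z_\varphi$ has codimension at least $h$ in $\C^{(r+1)n}$.

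The functionals $\varphi$, taken up to scaling, form a projective space of dimension $D-1$. So the variety of pairs $(L,\varphi)$ with $L\in Z_\varphi$ has dimension at most $(r+1)n-h+D-1<(r+1)n$. Its projection cannot be all of $\C^{(r+1)n}$, which proves the claim.

The spanning condition is Zariski open. So is the linear independence of $b_1,\dots,b_r$, which is possible because $n\geq h\geq D>r$. Real points are Zariski dense, so both conditions hold at some real point $(\theta,b^0)$. There the $g_j$ span the real polynomials in $V$ over $\R$.

Differentiate \eqref{taylor} with respect to the $j$th coordinate of $b_a$, and truncate to degree $K$. The result is $m_ag_j$. These products span all real polynomials of degree at most $K$ without constant term.
\end{proof}

\subsection{The construction}

\begin{prop}\label{general}
Let $P$ have leading form $\Phi$. Let $2\leq K\leq k$ and $r\geq1$, and suppose that $h\geq(r+1)^{K-1}$. Then
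\begin{equation}\label{genK}
s^*(P)\geq\frac12-\frac1{2(K+1)}-\frac{K^2}{4(r+1)} .
\end{equation}
If $K=k$, then also
\begin{equation}\label{genk}
s^*(P)\geq\frac r{2(r+k)} .
\end{equation}
\end{prop}

\begin{proof}
We have $\binom{r+K-1}{K-1}=\prod_{i=1}^{K-1}\frac{r+i}i\leq(r+1)^{K-1}$, so Lemma \ref{dominance} applies. Fix a compact neighborhood $\mathcal B$ of $b^0$ consisting of linearly independent $r$-tuples. Its image under the submersion contains an open box. In this box, fix rational values for all $c_\alpha$ with $2\leq|\alpha|\leq K$, with common denominator $q$. The $r$ linear coefficients can still be chosen freely in fixed open intervals.

For large $M$, choose distinct primes $p_1,\dots,p_r\in[BM,2BM]$. Each of the intervals then contains a fraction $n_a/p_a$ with $p_a\nmid n_a$. We obtain $b\in\mathcal B$, depending on $M$, with the following property. If $0<\rho\leq1$ and
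\[
\xi(m)=\theta+\frac\rho M\sum_{a=1}^rm_ab_a,\qquad m\in[M]^r,
\]
then
\begin{equation}\label{genexp}
\Phi(\xi(m))=\Phi(\theta)+\frac\rho M\sum_{a=1}^r\frac{n_am_a}{p_a}+\sum_{i=2}^K\frac{\rho^iN_i(m)}{qM^i}+O(\rho^{K+1}).
\end{equation}
Here $N_i$ is a fixed integer form of degree $i$, and there is no error term if $K=k$. By compactness of $\mathcal B$, the points $\xi(m)$ lie in a fixed ball and are $\gg\rho/M$ apart. As before, $x\cdot\xi(m)$ is a constant plus $\sum_am_ay_a$.

To prove \eqref{genk}, take $\rho=1$ and $R=M^{r+k}$, and let $\Lambda$ consist of all $M^r$ points. Consider the times $t=2\pi qM^kv$, with $v$ an integer and $1\leq v\leq p_1\cdots p_r$. They satisfy $0<t\ll R$. Up to a constant, the phase is congruent to
\[
\sum_{a=1}^rm_a\Big(y_a+\frac{2\pi qM^{k-1}n_av}{p_a}\Big).
\]
For large $M$ we have $p_a\nmid qM^{k-1}n_a$. By Lemma \ref{crt}, Proposition \ref{reduction} applies with $\sigma=r/(r+k)$.

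To prove \eqref{genK}, take $R=M^{(r+1)(K+1)/K}$ and $\rho=cR^{-1/(K+1)}$. Then $M^{r+1}/\rho=R/c$, and in particular $\rho/M\gg1/R$. Since $N_i(m)\ll M^i$, the vector $(N_2(m),\dots,N_K(m))$ is constant on a set of $\gg M^{r+1-K(K+1)/2}$ points $m$. Let $\Lambda$ be the corresponding set of frequencies.

Consider the times $t=2\pi Mv/\rho$, with $v$ an integer and $1\leq v\leq p_1\cdots p_r$. These are $\ll R/c$, so the error term in \eqref{genexp} contributes $O(c^K)$ to the phase. We fix $c$ so that this is at most $\kappa$. Up to a constant, the rest of the phase is $\sum_am_a(y_a+2\pi n_av/p_a)$. By Lemma \ref{crt}, Proposition \ref{reduction} applies with
\[
\sigma=\frac K{K+1}\Big(1-\frac{K(K+1)}{2(r+1)}\Big)=1-\frac1{K+1}-\frac{K^2}{2(r+1)} .\qedhere
\]
\end{proof}

\section{A weighted estimate for even degree}\label{sec_upper}

\begin{prop}\label{weighted}
Let $k$ be even, $n\geq2$ and $R\geq1$. Let $w:\R^{n+1}\to[0,1]$ be measurable, with $\int w(x,t)\,dt\leq1$ for every $x$. If $u\in L^2(\R^{n+1})$ has Fourier support in
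\[
\{(\xi,\tau):\xi\in[-1,1]^n,\ |\tau-P_k(\xi)|\leq1/R\},
\]
then for every $\ep>0$,
\[
\int w|u|^2\ll_\ep R^{-\frac1{n+1}+\ep}\int|u|^2 .
\]
\end{prop}

Throughout this section we put
\[
p=\frac{2(n+1)}{n-1},\qquad q=\frac{n+1}2,\qquad\nu=w^q .
\]
Thus $1/q+2/p=1$, and $\int\nu(x,t)\,dt\leq1$ for every $x$. We let $K$ be a large integer, to be chosen in terms of $\ep$, and we may assume that $R$ is large in terms of $K$. The letter $C$ and the implicit constants may depend on $n,k,\ep$. They are independent of $K$ unless $K$ appears as a subscript.

\subsection{Tools}
We use the following two theorems.

\smallskip\noindent\emph{Decoupling} \cite{BD15}. Let $d\geq1$ and $2\leq p\leq2(d+2)/d$. Suppose that each $F_\gamma$ has Fourier support in the $O(K^{-2})$-neighborhood of the paraboloid $\{(\zeta,|\zeta|^2/2)\}\subset\R^{d+1}$ above $\gamma$. Here $\gamma$ runs over boundedly overlapping cubes of side $O(1/K)$ in a fixed ball. Then
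\begin{equation}\label{dec}
\Big\|\sum_\gamma F_\gamma\Big\|_p\ll K^\ep\Big(\sum_\gamma\|F_\gamma\|_p^2\Big)^{1/2}.
\end{equation}
By Fubini's theorem the same holds for cylinders over the paraboloid. By the usual localization, it also holds in $L^p(\omega)$ when $\omega$ is a translate of $(1+|z|/K^2)^{-10n^2}$.

\smallskip\noindent\emph{Multilinear restriction} \cite[Theorem 1.16 and Lemma 2.2]{BCT}. Let $\Sigma_0,\dots,\Sigma_n\subset\R^{n+1}$ be smooth graphs over unit-size sets, with bounded $C^2$ norms. Suppose that any choice of unit normals, one from each, has determinant at least $c>0$ in absolute value. If $L\geq1$ and $G_i$ has Fourier support in the $O(1/L)$-neighborhood of $\Sigma_i$, then on every ball $Q$ of radius $L$,
\begin{equation}\label{bct}
\Big(\int_Q\prod_{i=0}^n|G_i|^{2/n}\Big)^{\frac n{n+1}}\ll_{c}L^{\ep-1}\prod_{i=0}^n\|G_i\|_2^{\frac2{n+1}} .
\end{equation}

We also need a majorant for band-limited functions. If $F\in L^2(\R^{n+1})$ has Fourier support in a ball of radius $O(1)$, set
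\[
F^\sharp(z)=\Big(\int|F(z-y)|^{2/n}(1+|y|)^{-n-2}dy\Big)^{n/2}.
\]
Nikol'skii's inequality, applied to the product of $F$ with a band-limited Schwartz function, gives $|F|\ll F^\sharp$. Together with Jensen's inequality this yields
\begin{equation}\label{sharp}
|F(z-y)|\ll(1+|y|)^{n(n+2)/2}F^\sharp(z),\qquad\|F^\sharp\|_2\ll\|F\|_2 .
\end{equation}

\subsection{Normalization of the symbol}
Split the range of each $\xi_j$ into $|\xi_j|\leq R^{-1/k}$ and $O(\log R)$ dyadic ranges $\lambda\leq\pm\xi_j\leq2\lambda$. The two signs are symmetric, because $k$ is even.

In a dyadic range, let $\mu$ be the largest integer power of $K^{-2}$ with $\mu\leq K^{-4}\lambda^k$. Cover the range by consecutive intervals $[a,a+b]$ with $k(k-1)a^{k-2}b^2=\mu$. Then $K^{-3}\ll b/a\leq K^{-2}$, so $O_K(1)$ intervals suffice. For $0\leq\eta\leq1$, the function $\phi(\eta)=(a+b\eta)^k$ satisfies
\begin{equation}\label{phi}
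\phi''(\eta)=\mu(1+O(K^{-2})),\qquad|\phi'(\eta)|\ll\mu^{1/2}.
\end{equation}
In the range $|\xi_j|\leq R^{-1/k}$ we absorb $\xi_j^k$ into the thickness of the Fourier support, and put $\phi=0$ and $\mu=0$.

This splits $u$ into $O_K((\log R)^n)$ orthogonal pieces, and it suffices to treat one of them. Dilating a variable $x_j$ preserves the hypotheses on $w$. So after a modulation and such dilations, we may assume that $u$ has Fourier support in
\[
\Big\{(\eta,\tau):\eta\in[0,1]^n,\ \Big|\tau-\sum_j\phi_j(\eta_j)\Big|\leq\frac{n+1}R\Big\}.
\]
Here each $\phi_j$ satisfies \eqref{phi} with some $\mu_j\in\{0,1,K^{-2},K^{-4},\dots\}$.

\subsection{Boxes and weights}
Define $H$ by $K^{2H}\leq R<K^{2H+2}$. For $0\leq i\leq H$, call the coordinate $j$ \emph{active at level $i$} if $\mu_j\geq K^{-2i}$. Put $\ell_j=(K^{2i}\mu_j)^{-1/2}$ if $j$ is active, and $\ell_j=1$ otherwise. Partition $[0,1]^n$ into the \emph{boxes of level $i$}, with sides $\ell_1,\dots,\ell_n$.

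There is one box of level $0$. The children of a box are obtained by cutting each of its active sides into $K$ parts. Let $u_\theta$ be the Fourier restriction of $u$ to $\theta\times\R$.

For a box $\theta$ of level $i$ with lower corner $a$, the \emph{$\theta$-coordinates} of $z=(x,t)$ are
\[
\ell_j\big(x_j+t\phi_j'(a_j)\big)\quad(1\leq j\leq n),\qquad K^{-2i}t .
\]
Write $|z|_\theta$ for the Euclidean norm in these coordinates, and put $L=RK^{-2i}$. In $\theta$-coordinates, a modulation of $u_\theta$ has Fourier support within $O(1/L)$ of the graph of a function $\Psi_\theta$ on $[0,1]^n$. By \eqref{phi},
\begin{equation}\label{Psi}
\Psi_\theta(\zeta)=\frac12\sum_{j\text{ active}}\zeta_j^2+O(K^{-2})\qquad\text{in }C^2 .
\end{equation}

We have $K^{2i}\mu_j\ell_j^2\leq1$ for every $j$. With \eqref{phi}, this gives
\begin{equation}\label{norms}
|(0,t)|_\theta\ll K^{-i}|t|,\qquad |z|_{\theta'}\ll|z|_\theta\quad\text{for every descendant $\theta'$ of $\theta$}.
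\end{equation}
For the second bound, note that $\phi_j'$ varies by $O(\mu_j\ell_j)$ on $\theta$, and that the sides of $\theta'$ are no longer than those of $\theta$.

Let $\omega_\theta$ be the multiple of $(1+|z|_\theta/K^2)^{-10n^2}$ with integral $1$. Let $W_\theta$ be the convolution of $\omega_\theta$ with the weights $\omega$ of all the ancestors of $\theta$. Thus $W_{\theta'}=W_\theta*\omega_{\theta'}$ for each child $\theta'$ of $\theta$.

\begin{lemma}\label{weights}
Let $\theta$ have level $i$.
\begin{enumerate}
\item[(a)] We have $\nu*W_\theta\ll K^{-i}$ everywhere.
\item[(b)] If $Q$ is a ball of radius $L$ for $|\cdot|_\theta$, then the average of $(\nu*W_\theta)^2$ over $Q$ is $\ll1/R$.
\item[(c)] If $F$ is $u_\theta$, or $u_{\theta'}$ for a child $\theta'$, then $(|F|^p*W_\theta)^{1/p}\ll_KC^HF^\sharp$. Here $F^\sharp$ is formed in $\theta$-coordinates.
\end{enumerate}
\end{lemma}

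\begin{proof}
By \eqref{norms}, $\omega_\theta(x,t)$ changes by a bounded factor when $t$ changes by at most $K^i$. Hence $\omega_\theta(x,t)\ll K^{-i}\int\omega_\theta(x,t')\,dt'$. Since $\int\nu(x,t)\,dt\leq1$, we get $\nu*\omega_\theta\ll K^{-i}$. Further convolution with probability densities preserves this bound, which proves (a).

The function $\nu*W_\theta$ also has integral at most $1$ on every vertical line. Its integral over $Q$ is therefore at most the measure of the projection of $Q$ to $\R^n$. The ellipsoid $Q$ contains a vertical segment of length $\gg LK^i$, so the average of $\nu*W_\theta$ over $Q$ is $\ll1/(LK^i)$. Multiplying by the bound in (a) gives (b), because $LK^{2i}=R$.

For (c), put $N=pn(n+2)/2\leq3n(n+2)$. By \eqref{norms}, each of the $i+1$ factors $\omega$ of $W_\theta$ satisfies $\int(1+|y|_\theta/K^2)^N\omega(y)\,dy\leq C$. The function $1+|y|_\theta/K^2$ is submultiplicative, so
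\[
\int(1+|y|_\theta)^NW_\theta(y)\,dy\leq K^{2N}C^{i+1}.
\]
Now apply \eqref{sharp}.
\end{proof}

\subsection{One step of the iteration}
Let $\theta$ have level $i<H$. If all coordinates are active, the children of $\theta$ are cubes of side $1/K$ in the variable $\zeta$. In that case we call $n+1$ children \emph{transversal} if no affine hyperplane passes within $10n/K$ of all their centers. If some coordinate is inactive, there are no transversal tuples.

Any $n+1$ points lying within $5n/K$ of the respective centers of a transversal tuple are affinely independent. By compactness, they span a simplex of volume $\gg_K1$. By \eqref{Psi}, this applies to the values of $\nabla\Psi_\theta$ on the children, once $K$ is large. So the corresponding pieces of the graph satisfy the hypothesis of \eqref{bct}, with $c\gg_K1$.

\begin{lemma}\label{step}
For every $z$,
\[
(|u_\theta|^p*W_\theta)^{2/p}(z)\leq CK^{2\ep}\sum_{\theta'}(|u_{\theta'}|^p*W_\theta)^{2/p}(z)+O_K(C^H)\sum_{(\theta_0,\dots,\theta_n)}\prod_{l=0}^nu_{\theta_l}^\sharp(z)^{\frac2{n+1}} .
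\]
The sums are over the children of $\theta$ and over the transversal tuples of children.
\end{lemma}

\begin{proof}
The weight $W_\theta$ is an average of translates of $\omega_\theta$. By Minkowski's inequality in $L^{p/2}$, the weighted form of \eqref{dec} therefore holds for $W_\theta(z-\cdot)$ with the same constant. Note also that $1/L\leq K^{-2}$.

Suppose first that $d\leq n-1$ coordinates are active. If $d=0$ there is only one child. Otherwise, by \eqref{Psi}, the Fourier support of $u_\theta$ is within $O(K^{-2})$ of a cylinder over the $d$-dimensional paraboloid. Since $p\leq2(d+2)/d$, the lemma follows from \eqref{dec}.

Now suppose that all coordinates are active. Put $a_{\theta'}=(|u_{\theta'}|^p*W_\theta)^{1/p}(z)$, and call $\theta'$ \emph{significant} if $a_{\theta'}\geq K^{-n}\max a$. The other children contribute at most $\max a$ to $(|u_\theta|^p*W_\theta)^{1/p}(z)$. If some transversal tuple consists of significant children, then
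\[
(|u_\theta|^p*W_\theta)^{1/p}(z)\leq K^n\max a\leq K^{2n}\prod_{l=0}^na_{\theta_l}^{1/(n+1)},
\]
and Lemma \ref{weights}(c) finishes the proof.

If there is no such tuple, then all significant children lie within $O(1/K)$ of one hyperplane. This is clear if their centers lie in a hyperplane. If not, choose $n+1$ of the centers spanning a simplex of maximal volume. Some hyperplane passes within $10n/K$ of its vertices, and every other center has barycentric coordinates of absolute value at most $1$.

Write this hyperplane as $\zeta\cdot e=c$ with $|e|=1$, and let $\zeta^\perp$ be the component of $\zeta$ orthogonal to $e$. On the significant children,
\[
|\zeta|^2=|\zeta^\perp|^2+2c\,\zeta\cdot e-c^2+O(K^{-2}).
\]
After a shear, their Fourier supports thus lie within $O(K^{-2})$ of a cylinder over the $(n-1)$-dimensional paraboloid. Their projections to the variable $\zeta^\perp$ lie in boundedly overlapping cubes of side $O(1/K)$. Apply \eqref{dec} with $d=n-1$.
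\end{proof}

\begin{lemma}\label{broad}
For every transversal tuple of children of $\theta$,
\[
\int(\nu*W_\theta)^{1/q}\prod_{l=0}^n(u_{\theta_l}^\sharp)^{\frac2{n+1}}\ll_KR^{\ep-\frac1{n+1}}\|u_\theta\|_2^2 .
\]
\end{lemma}

\begin{proof}
We work in $\theta$-coordinates; both sides acquire the same Jacobian. Cover $\R^{n+1}$ by boundedly overlapping balls $Q$ of radius $L$. Since $(n+1)/q=2$, H\"older's inequality and Lemma \ref{weights}(b) bound the integral over $Q$ by
\begin{equation}\label{onQ}
\ll LR^{-\frac1{n+1}}\Big(\int_Q\prod_{l=0}^n(u_{\theta_l}^\sharp)^{2/n}\Big)^{\frac n{n+1}} .
\end{equation}

Choose Schwartz functions $\chi_Q$ with $|\chi_Q|\geq1$ on $Q$, with Fourier support in a ball of radius $1/L$ about the origin, and with $\sum_Q|\chi_Q|^2\ll1$. Expand the definition of each $(u_{\theta_l}^\sharp)^{2/n}$, and apply \eqref{bct} to the functions $\chi_Q\,u_{\theta_l}(\cdot-y_l)$. After Jensen's inequality in each $y_l$, we find that \eqref{onQ} is
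\[
\ll_KL^\ep R^{-\frac1{n+1}}\prod_{l=0}^n\Big(\int\|\chi_Q\,u_{\theta_l}(\cdot-y)\|_2^2\,(1+|y|)^{-n-2}dy\Big)^{\frac1{n+1}} .
\]
Sum over $Q$ by H\"older's inequality, and use $\|u_{\theta_l}\|_2\leq\|u_\theta\|_2$.
\end{proof}

\subsection{Proof of Proposition \ref{weighted}}
For nonnegative $g_1,g_2$ and any probability density $\omega$, H\"older's inequality gives
\begin{equation}\label{holder}
\int g_1^{1/q}g_2^{2/p}=\int(g_1^{1/q}g_2^{2/p})*\omega\leq\int(g_1*\omega)^{1/q}(g_2*\omega)^{2/p}.
\end{equation}
Define
\[
A_i=\sum_{\theta\text{ of level }i}\int(\nu*W_\theta)^{1/q}(|u_\theta|^p*W_\theta)^{2/p}.
\]
By \eqref{holder}, we have $\int w|u|^2\leq A_0$.

For $i<H$, insert Lemma \ref{step} into $A_i$. To the term belonging to a child $\theta'$, apply \eqref{holder} with $\omega=\omega_{\theta'}$; this replaces $W_\theta$ by $W_{\theta'}$. To the transversal terms apply Lemma \ref{broad}. Since $\sum_\theta\|u_\theta\|_2^2=\|u\|_2^2$, we obtain
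\[
A_i\leq CK^{2\ep}A_{i+1}+O_K\big(C^HR^{\ep-\frac1{n+1}}\big)\|u\|_2^2 .
\]
At the last level, parts (a) and (c) of Lemma \ref{weights}, together with \eqref{sharp}, give
\[
A_H\ll_KC^HK^{-H/q}\|u\|_2^2\ll_KC^HR^{-\frac1{n+1}}\|u\|_2^2 .
\]
Finally, choose $K$ so large that $C\leq K^\ep$. Since $K^{2H}\leq R$, iteration yields $A_0\ll_KR^{4\ep-1/(n+1)}\|u\|_2^2$. As $\ep$ was arbitrary, the proposition follows. \qed

\section{Choice of parameters and concluding arguments}\label{sec_final}

The lower bounds for $P_k$ use products of the sets from Section \ref{sec_diag}, placed in disjoint blocks of coordinates. Any unused coordinate is set equal to $0$. Such a product is admissible, and the phase is the sum of the phases of the blocks. There are at most $n$ blocks, and $3\kappa n<1/2$. So if each block is $3\kappa$-coherent at a common time, the product is $\frac12$-coherent at that time.

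\subsection{The lower bound in Theorem \ref{thm1}}
Use Lemma \ref{knapp} in the first coordinate. In the remaining coordinates use Lemma \ref{exact}, with $d=n-1$ and $\beta=1/2$. Given $x\in[-2R,-R]^n$, the first lemma provides an interval of length $R^{1/2}$, and the second finds a suitable time inside it. Proposition \ref{reduction} applies with
\[
\sigma=\frac12+\frac{n-1}{2(n+2k-3)},
\]
which is \eqref{lower}.

\subsection{Proof of Theorem \ref{thm2}}
By enlarging $C$ we may assume that $n\geq100$. Let $\ell=\min\{k,n\}$, and let $J\geq1$ be the largest integer with $2^J\leq\max\{2,\sqrt\ell\}$. Then $\sqrt\ell/2\leq2^J\leq2\sqrt\ell$, and $2^J\leq\sqrt n$. Put
\[
d_i=\Big\lfloor\frac{2^{(i-J)/2}n}{10}\Big\rfloor\quad(2\leq i\leq J),\qquad d_*=\lfloor n/2\rfloor .
\]
We have $d_i\geq2^{(i-J)/2}n/20$, and $1+\sum_id_i+d_*\leq n$. We use the following blocks, in order:
\begin{itemize}
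\item Lemma \ref{knapp}, in one coordinate;
\item for $i=2,\dots,J$, Lemma \ref{truncated} with $d=d_i$, $K=2^i-1$, $\beta=2^{1-i}$ and $\beta'=2^{-i}$;
\item Lemma \ref{exact} with $d=d_*$ and $\beta=2^{-J}$.
\end{itemize}
Each block before the last produces an interval of exactly the length that the next one requires. So for every $x\in[-2R,-R]^n$ there is a time in $(0,3R]$ at which all the blocks are coherent. Proposition \ref{reduction} applies with
\[
\sigma=\frac12+\sum_{i=2}^J2^{-i}\Big(1-\frac{4^i}{d_i}\Big)+2^{-J}\frac{d_*}{d_*+2k-2}.
\]
Since $\frac12+\sum_{i=2}^J2^{-i}+2^{-J}=1$, we get
\[
1-\sigma\leq\sum_{i=2}^J\frac{2^i}{d_i}+2^{-J}\min\Big\{1,\frac{2k}{d_*}\Big\}\leq\frac{70\cdot2^J}n+\frac{5\ell}{2^Jn}\leq\frac{150\sqrt\ell}n .
\]
This proves the theorem.

\subsection{Proof of Theorem \ref{thm3}}
Let $r=\lfloor h^{1/(k-1)}\rfloor-1$. If $r\leq0$, the right-hand side of \eqref{gen1} is negative and there is nothing to prove. Otherwise \eqref{genk} applies. Since $r+k>h^{1/(k-1)}$, it gives
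\[
\frac12-s^*(P)\leq\frac k{2(r+k)}\leq\frac k2h^{-1/(k-1)}.
\]

For \eqref{gen2}, take $r=K^3-1$, so that $h\geq(r+1)^K$. If $k\geq K$, then \eqref{genK} gives
\[
\frac12-s^*(P)\leq\frac1{2(K+1)}+\frac1{4K}\leq\frac1K .
\]
If $k<K$, then $h\geq(r+1)^{k-1}$, and \eqref{genk} gives $\frac12-s^*(P)\leq k/(2K^3)\leq1/K$.

\subsection{The upper bound in Theorem \ref{thm1}}
Let $k$ be even, and write $T_t=T_t^{(P_k)}$. Suppose first that $\hat f$ is supported in $[-1,1]^n$, and let $t(x)\in[0,R]$ be measurable. Choose a Schwartz function $\psi$ with $|\psi|\geq1$ on $[0,1]$ and with $\hat\psi$ supported in $[-1,1]$. Then $u(x,t)=\psi(t/R)T_tf(x)$ has the Fourier support required in Proposition \ref{weighted}, and $\|u\|_2^2\ll R\|f\|_2^2$.

Since $u$ is band-limited,
\[
\int_{\R^n}|u(x,t(x))|^2dx\ll\int w|u|^2,\qquad w(x,t)=\int_{\R^n}\big(1+|x-x'|+|t-t(x')|\big)^{-n-2}dx' .
\]
We have $w\ll1$ and $\int w(x,t)\,dt\ll1$. Applying Proposition \ref{weighted} to a constant multiple of $w$ gives
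\begin{equation}\label{short}
\int_{\R^n}|T_{t(x)}f(x)|^2dx\ll_\ep R^{\frac n{n+1}+\ep}\|f\|_2^2 .
\end{equation}
By translation in time, the same holds if $t(x)$ takes values in any interval of length $R$.

We pass to long times by the standard localization argument (compare \cite{Lee}). Let $\chi$ be a smooth function supported in $\{1/4\leq|\xi|\leq1\}$, and let $t:B_n(0,R)\to(0,\infty)$ be measurable. For $j\geq0$, let $S_jf(x)=T_{t(x)}\chi(D)f(x)$ when $x\in B_n(0,R)$ and $jR\leq t(x)<(j+1)R$, and let $S_jf(x)=0$ otherwise. By \eqref{short}, $\|S_j\|^2\ll R^{n/(n+1)+\ep}$.

On the support of $\chi$ we have $|\nabla P_k|\gg1$. So when $|j-j'|$ exceeds a large constant, integration by parts shows that the kernel of $S_jS_{j'}^*$ is $O_N((R|j-j'|)^{-N})$ for every $N$. The ranges of the $S_j$ are mutually orthogonal. Hence Schur's test gives
\[
\Big\|\sum_jS_j\Big\|^2\leq\sup_j\sum_{j'}\|S_jS_{j'}^*\|\ll R^{\frac n{n+1}+\ep}.
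\]
Taking the supremum over $t(x)$ and rescaling, we conclude that
\[
\|\sup_{t>0}|T_t\chi(D/R)f|\,\|_{L^2(B_n(0,1))}\ll_\ep R^{\frac n{2(n+1)}+\ep}\|f\|_2 .
\]
Bounded frequencies are handled by the Cauchy--Schwarz inequality. Summing over dyadic $R$ now proves \eqref{max} for every $s>\frac n{2(n+1)}$. This is \eqref{upper}, and the proof of Theorem \ref{thm1} is complete.

\end{document}
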